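\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem*{maintheorem}{Theorem}
\newtheorem*{question}{Question}
\newtheorem*{claim}{Claim}
\newtheorem{lemma}{Lemma}

\title[Cobordism to the Hopf link]{The Alexander polynomial bounds the genus of a cobordism to the Hopf link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hermitian forms over $\Z[\Z^2]$ are used to show that a two component link with linking number one is topologically cobordant to the Hopf link by surfaces whose genera are at most half the degrees of its Alexander polynomial.
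\end{abstract}
\maketitle

Let $L=K_1\cup K_2$ be a smooth oriented link in $S^3$ with linking number one. Write $\Delta_L(s,t)$ for its Alexander polynomial, where $s$ and $t$ are the meridians of $K_1$ and $K_2$. By the Torres condition, $\Delta_L(s,1)$ is the Alexander polynomial of $K_1$. The {\em degree} of a Laurent polynomial in a variable is its highest exponent minus its lowest.

A {\em cobordism of genus $(a,b)$} between two such links is a pair of disjoint, connected, oriented, locally flat surfaces in $S^3\times I$. The first has genus $a$ and joins the first components, and the second has genus $b$ and joins the second components.

\begin{maintheorem}
Let $L$ be a two component link with linking number one, and put
$$2a=\deg\Delta_L(s,1),\qquad 2b=\deg_t\Delta_L(s,t).$$
There is a smooth cobordism of genus $(a,b)$ from $L$ to a link with Alexander polynomial one. There is a locally flat cobordism of genus $(a,b)$ from $L$ to the Hopf link, whose complement has fundamental group $\Z^2$.
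\end{maintheorem}

In particular the two genera are at most $\frac12\deg_s\Delta_L$ and $\frac12\deg_t\Delta_L$, and the first surface is an annulus if $K_1$ is unknotted.

Davis \cite{D}, completing a program of Hillman, proved that a link with $\Delta_L=1$ is concordant to the Hopf link, by a concordance whose complement has fundamental group $\Z^2$. This is the case $a=b=0$, and it is the only consequence of four-dimensional surgery that we use. Conway and Miller \cite{CM} showed that such a concordance is unique, and Cha, Friedl and Powell \cite{CFP} showed that no other polynomial determines the concordance class of a link with several components. For knots, Feller \cite{Fe} extended Freedman's theorem \cite[11.7B]{FQ} by proving that the topological slice genus is at most half the degree of the Alexander polynomial. That is the case of our theorem in which $K_2$ is a meridian of $K_1$. The idea of passing to polynomial one through a surface in $S^3$ is taken from \cite{Fe} and from Feller and Lewark \cite{FL}.

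The theorem is sharp for every $(a,b)$. Tie the torus knots $T_{2,2a+1}$ and $T_{2,2b+1}$ into the components of the Hopf link; their signatures show that neither genus can be lowered. One cannot replace $\deg_t\Delta_L(s,t)$ by $\deg\Delta_L(1,t)$, as the example after Lemma \ref{band} shows. The cobordism to the Hopf link cannot always be made smooth, even if $\Delta_L=1$ and the components are unknotted \cite{CKRS}. Our method does not settle the analogue for larger linking numbers.

\begin{question}
If $L$ has linking number $\ell>1$, does it bound locally flat surfaces in $B^4$ of genera $\frac12\deg\Delta_{K_1}$ and $\frac12(\deg_t\Delta_L-\ell+1)$ which meet transversely in $\ell$ points?
\end{question}

\section{Proof of Theorem}

We first show that it is enough to present a stabilization of the Blanchfield form by a hermitian matrix of size $2a+2b$. Reducing a Seifert matrix over $\Z[s^{\pm1}]$ produces a matrix of that size, but it may alter the form along finitely many curves in positive characteristic. The main work is to undo this alteration without enlarging the matrix.

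Put $\Lambda=\Z[s^{\pm1},t^{\pm1}]$ and $R=\Z[s^{\pm1}]$, with fraction fields $\K$ and $F$. The involution inverts $s$ and $t$, a star denotes conjugate transpose, and $\doteq$ denotes equality up to a unit. Vectors are rows, and forms are linear in the first variable. Finitely generated projective modules over $R$ and $\Lambda$ are free \cite{Sw}. Hence so are reflexive $R$-modules, since $R$ is regular of dimension two. Every antisymmetric element of $R$ or $\Lambda$ has the form $r-\bar r$. Put
$$z=(1-t)^{-1},\qquad w=s+s^{-1},$$
so that $\bar z=1-z$. We write $J$ for any block sum of copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and for the corresponding {\em hyperbolic} skew-hermitian form.

A {\em linking form} is a $\Lambda$-module $M$ with a square presentation matrix of nonzero determinant, together with a nonsingular hermitian pairing $\Bl:M\times M\to\K/\Lambda$. The determinant is the {\em order} of $M$. A hermitian matrix $A$ with $\det A\ne0$ {\em presents} the form $xA^{-1}y^*$ on its cokernel. Let $T_t$ be the form presented by
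$$H_t=\begin{pmatrix}0&1-t^{-1}\\1-t&0\end{pmatrix}.$$
It is $(\Lambda/(1-t))^2$ with the pairing $zJ$. Define $H_s$ and $T_s$ similarly. Exponents on these denote orthogonal sums.

A {\em system} of rank $n$ on $M$ consists of a free module $Q$ of rank $n$, a nondegenerate hermitian form $\lambda:Q\times Q\to\K$, and a map $\rho:Q\to M$ with $\lambda(x,y)\equiv\Bl(\rho x,\rho y)$ modulo $\Lambda$. Its {\em defect} is $\det\lambda$ times the order of $M$. It is a {\em presentation} if $\rho$ is onto with kernel
$$Q^\#=\{x\in Q\otimes\K:\lambda(x,Q)\subset\Lambda\}.$$
In that case the inverse of the Gram matrix $G$ of $\lambda$ presents $M$.

Suppose that $A$ presents $M$. Given a system, lift $\rho$ to a matrix $X$. Then
\begin{equation}\label{border}
\begin{pmatrix}A&X^*\\X&XA^{-1}X^*-G\end{pmatrix}
\end{equation}
is a hermitian matrix over $\Lambda$ whose determinant is the defect, up to a unit. Conversely, every hermitian bordering of $A$ by $n$ rows and columns with nonzero determinant comes from a system of rank $n$. If \eqref{border} is invertible, the system is a presentation. Indeed the rows of $A$ and $X$ then span, so $\rho$ is onto, and the inclusion of the free module $\ker\rho$ in $Q^\#$ has unit determinant.

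Let $M_L$ be the first homology of the universal abelian cover of the exterior of $L$. Disjoint cycles in this cover have an equivariant linking number $\lk\in\K$, which reduces to the Blanchfield form. By \cite{M}, $L$ is link homotopic to the Hopf link. So its exterior is obtained from $T^2\times I$ by surgery on null-homotopic curves, and their equivariant linking matrix presents $M_L$, up to sign. (See \cite[Theorem 1.3]{CCS} for other hermitian presentations.) We normalize the order $\Delta_L$ so that $\bar\Delta_L=\Delta_L$ and $\Delta_L(1,1)=1$.

\begin{lemma}\label{band}
If $M_L\oplus T_s^a\oplus T_t^b$ has a presentation of rank $n=2a+2b$, then there is a smooth cobordism of genus $(a,b)$, with only saddle points, from $L$ to a link with Alexander polynomial one.
\end{lemma}

\begin{proof}
We begin by choosing a basis of $Q$. The surjections from $Q$ to $T_s^a$ and $T_t^b$ are matrices over $\Z[t^{\pm1}]$ and $\Z[s^{\pm1}]$. They are the first $2a$ columns of an invertible matrix $g_1(t)$ and the last $2b$ columns of an invertible matrix $g_2(s)$. At $s=t=1$ these $n$ columns form a matrix $g_0\in GL_n(\Z)$, and we may choose the remaining columns so that $g_1(1)=g_2(1)=g_0$. Changing basis by $g_1(t)g_0^{-1}g_2(s)$ gives a basis which maps to the standard generators of $T_s^a\oplus T_t^b$. Let $x_1,\dots,x_n$ be its image in $M_L$, and let $\Theta=sI_{2a}\oplus tI_{2b}$. The Gram matrix satisfies
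\begin{equation}\label{gram}
G\equiv\big(\Bl(x_j,x_k)\big)+(1-\Theta)^{-1}J\pmod\Lambda .
\end{equation}
Define $V$ by $V^*=G-(1-\Theta)^{-1}J$. Then $V$ lifts $(\Bl(x_j,x_k))$, and
$$V-V^*=J,\qquad V-\Theta V^*=(1-\Theta)G.$$

Take disjoint oriented surfaces $\Sigma_1,\Sigma_2\subset S^3$ of genera $a$ and $b$, each a disc with bands and with connected boundary. Arrange that $\Sigma_i$ meets $L$ in a single arc $\alpha_i\subset K_i\cap\partial\Sigma_i$. Route the bands so that the surfaces lift to the cover and the lifted cores $c_j$ represent the $x_j$. Label the sides so that a loop around $\alpha_i$ from the positive to the negative side gives the exponent $+1$ in \eqref{relation} below. Order the bands so that $V_\Sigma=(\lk(c_j^+,c_k))$ satisfies $V_\Sigma-V_\Sigma^*=J$.

The difference $V-V_\Sigma$ is a hermitian matrix over $\Lambda$. Passing band $j$ through band $k$ along a loop of class $g\in\Z^2$ adds $\pm(gE_{jk}+g^{-1}E_{kj})$ to $V_\Sigma$, where $E_{jk}$ is a matrix unit. A full twist in band $j$ adds $\pm E_{jj}$. So we may assume $V_\Sigma=V$.

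Obtain $L'$ by replacing each $\alpha_i$ by the rest of $\partial\Sigma_i$. The surfaces give a cobordism of genus $(a,b)$ from $L$ to $L'$ with only saddles. Let $X_\Sigma$ be the exterior of $L\cup\Sigma_1\cup\Sigma_2$. The two links define the same $\Z^2$-cover of $X_\Sigma$. The exterior of $L$ is obtained from $X_\Sigma$ by attaching $2$-handles along the meridians $\mu_k$ of the bands. These form a basis of $H_1(X_\Sigma;\K)$, in which a cycle $c$ has coordinates $\lk(c,c_k)$.

Now $\Sigma_i$ collapses from the edge $\alpha_i$ onto the rest of its boundary and the cocores of its bands. So the exterior of $L'$ is obtained from $X_\Sigma$ by attaching $2$-handles along the meridians of the cocores. The $j$th of these follows $c_j^+$, goes around $\alpha_i$, follows $c_j^-$ backwards, and returns. Its class is
\begin{equation}\label{relation}
c_j^+-\Theta_{jj}c_j^- .
\end{equation}
Comparing the orders of the two quotients of $H_1(X_\Sigma;\Lambda)$ gives
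\begin{equation}\label{alex}
\Delta_{L'}\doteq\Delta_L\det(V-\Theta V^*).
\end{equation}
The right side is $\Delta_L(1-s)^{2a}(1-t)^{2b}\det G$, which is a unit.
\end{proof}

For the promised example, apply this construction to the Hopf link with $a=0$, $b=1$ and $V=\left(\begin{smallmatrix}1&1\\0&2-w\end{smallmatrix}\right)$. By \eqref{alex} the new link has polynomial $1-(2-w)(2-t-t^{-1})$, so both components have polynomial one. The value at $(-1,-1)$ is $-15$. Since $15$ is not a square, the Fox--Milnor condition for links \cite{Ka} shows that the link is not concordant to the Hopf link.

From now on $M$ is a linking form whose order $\Delta$ satisfies $\bar\Delta=\Delta$ and $\Delta(1,1)=1$. Unless it is zero, the ring $B=\Lambda/\Delta$ is Gorenstein of dimension two, and it has no $\Z$-torsion. The form takes values in $\omega=\Delta^{-1}\Lambda/\Lambda\cong B$, and extends to $M_\Q=M\otimes\Q$ with values in $\omega_\Q$. For a submodule $I\subset M_\Q$ put
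$$I^\#=\{x\in M_\Q:\Bl(x,I)\subset\omega\}.$$
A {\em lattice} is a finitely generated submodule which spans $M_\Q$ over $\Q$. We use the usual duality theory \cite[\S1.4, \S3.3]{BH}. If $I$ is a lattice, then $I^\#$ is a maximal Cohen--Macaulay $B$-module, and $I^{\#\#}$ consists of the elements which lie in $I$ at every height one prime of $B$. In particular a self-dual lattice is a linking form of order $\Delta$.

If $I$ is finitely generated and $I\subset I^\#$, then
\begin{equation}\label{enlarge}
M[I]=\big(I+(M\cap I^\#)\big)^\#
\end{equation}
is a self-dual lattice containing $I$. To see this, note that in height one it equals $I^\#\cap(M+I)=I+(M\cap I^\#)$. It agrees with $M$ at a height one prime $\p$ if $I$ lies in $M$ at $\p$ and at $\bar\p$.

A {\em fibre} is a height one prime of $B$ of the form $\m\Lambda/\Delta$, where $\m$ is a maximal ideal of $R$ with $\Delta\in\m\Lambda$. A {\em modification} of $M$ is a self-dual lattice which agrees with $M$ at all height one primes other than fibres. The next three lemmas are proved in Sections 2 and 3.

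\begin{lemma}\label{hyp}
Every nonsingular skew-hermitian form on a finitely generated free $R$-module is hyperbolic.
\end{lemma}

\begin{lemma}\label{linear}
Suppose that $M$ has a presentation and that $\deg_t\Delta=2b$. For some modification $M'$ of $M$, there is a system of rank $2b$ on $M'\oplus T_t^b$ with defect $\doteq\Delta(s,1)$.
\end{lemma}

\begin{lemma}\label{move}
Let $\deg\Delta(s,1)=2a$ and $\deg_t\Delta=2b>0$. Suppose either that $c=a$ and $n=2a+2b$, or that $c=0$ and $n>2a+2b$. If $M\oplus T_s^c\oplus T_t^b$ has a presentation of rank $n$, then so does $M'\oplus T_s^c\oplus T_t^b$ for every modification $M'$ of $M$.
\end{lemma}

We now prove the theorem. If $b>0$, let $M'$ be the modification of $M_L$ given by Lemma \ref{linear}. The form $M_L\oplus T_t^b$ has presentations of arbitrarily large rank. By Lemma \ref{move} with $c=0$, some matrix $A'$ presents $M'\oplus T_t^b$. By Lemma \ref{linear} we can border $A'$ with $2b$ rows and columns to get a matrix $A''$ of determinant $\pm\Delta_L(s,1)$. If $b=0$, put $M'=M_L$ and let $A'=A''$ present $M_L$.

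Apply Lemma \ref{linear}, with $s$ and $t$ exchanged, to the form presented by $A''$. This time there are no fibres, because the coefficients of $\Delta_L(s,1)$ are coprime integers. So $A''\oplus H_s^a$ can be bordered with $2a$ rows and columns to become invertible. Hence $A'\oplus H_s^a$ can be bordered with $2a+2b$ rows and columns to become invertible. Thus $M'\oplus T_s^a\oplus T_t^b$ has a presentation of rank $2a+2b$. Since $M_L$ is a modification of $M'$, Lemma \ref{move} with $c=a$ shows that $M_L\oplus T_s^a\oplus T_t^b$ has one too.

Lemma \ref{band} gives the smooth cobordism to a link $L'$ with polynomial one. Follow it by Davis's concordance from $L'$ to the Hopf link. As the first cobordism has only saddles, the group of $L'$ maps onto the group of its complement. So the group of the whole complement is a quotient of $\Z^2$, and it is $\Z^2$ by Alexander duality. \qed

\section{Proofs of Lemmas \ref{hyp} and \ref{linear}}

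The first proof follows the pattern of Seshadri's theorem \cite{Se}, using Kneser's neighbours \cite{Kn}.

\begin{proof}[Proof of Lemma \ref{hyp}]
Let $N$ be the form. Any unimodular isotropic vector lies in a hyperbolic plane, which splits off.

First we show that $N_\Q$ is hyperbolic over the principal ideal domain $\Q[s^{\pm1}]$. Extend it to a vector bundle on $\mathbb P^1_\Q$ by choosing a lattice at $s=0$ and the dual lattice at $s=\infty$. The bundle has degree zero, so it has a nonzero section. The pairing of this section with itself is regular on $\mathbb P^1$ and antisymmetric, hence zero. Split off a plane and use induction.

Next suppose that $N$ has rank two. Then $N\subset F^2$ with the form $\det(x,\bar y)$. Write $\bigwedge^2N=\delta R$. Nonsingularity gives $\delta\bar\delta=1$ and $\bar N=\delta^{-1}N$. By Hilbert's Theorem 90, $\delta=\bar u/u$ for some $u\in F$, and then $N'=uN$ is invariant under conjugation. The form on $N$ is alternating at $s=\pm1$, so conjugation acts on each space $N'_\Q/(s\mp1)$ as a scalar. Multiplying $u$ by $s-1$ or $s+1$ if necessary, we make both scalars $1$. Let $N''$ be the fixed part of $N'$. It is reflexive over $\Z[w]$, hence free \cite{Se}. The map $R\otimes_{\Z[w]}N''\to N'$ is an isomorphism at $(s\pm1)$ by our choice of $u$, and at the other height one primes by Galois descent. So it is an isomorphism, and a basis vector of $N''$ gives a unimodular isotropic vector of $N$.

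In general choose a hyperbolic $R$-lattice $N_0\subset N_\Q$. If $N_0\neq N$, pick $x\in N\setminus N_0$ and a prime number $p$ with $px\in N_0$. In hyperbolic coordinates $(x_i,y_i)$ on $N_0$, consider the group generated by permutations of the planes, the maps $(x_i,y_i)\mapsto(y_i,-x_i)$, and the maps
$$x_i\mapsto x_i+rx_1,\qquad y_1\mapsto y_1-\bar ry_i\qquad(i>1,\ r\in R).$$
Use it to move $px$ so that its coordinate $x_1$ is nonzero modulo $p$ and of least degree. Division with remainder in $\mathbb F_p[s^{\pm1}]$ then clears all coordinates with $i>1$ modulo $p$.

Define $N_1=N_0[Rx]$ as in \eqref{enlarge}, now with duals taken over $R$. It is self-dual and contains every plane of $N_0$ except possibly the first. By the rank two case, $N_1$ is hyperbolic. Since $N\cap N_1$ strictly contains $N\cap N_0$, we reach $N$ after finitely many steps.
\end{proof}

The second proof adapts Trotter's reduction of Seifert matrices \cite{T}.

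\begin{proof}[Proof of Lemma \ref{linear}]
Let $A$ present $M$. If $A=A_0+t^kC+t^{-k}C^*$, where $t^kC$ is the top term in $t$ and $k\geq2$, then
$$\begin{pmatrix}A_0&t^{k-1}C&t^{-1}\\t^{1-k}C^*&0&-1\\t&-1&0\end{pmatrix}$$
is congruent to the sum of $A$ and an invertible matrix. By this form of Higman's trick we may assume that
$$A=A_1+(1-t)C+(1-t^{-1})C^*,$$
where $A_1$ and $C$ are $g\times g$ matrices over $R$. Put
$$H=\begin{pmatrix}0&(1-t^{-1})I_g\\(1-t)I_g&0\end{pmatrix},\qquad X=\begin{pmatrix}I_g\\-C^*\end{pmatrix},\qquad X'=zHX.$$
Then $A=A_1-X^*HX$. The matrix $zH$ is invertible over $\Lambda$, so the rows of $X'$ generate $M$.

Order the basis for $J$ as for $H$, and write $H^{-1}-XA_1^{-1}X^*=J(z-\Gamma)$. The matrix $\Gamma$ has entries in $F$, and
$$J(x\Gamma,y)=J(x,y(1-\Gamma)),\qquad \det(z-\Gamma)=(-z\bar z)^g\,\Delta/\Delta(s,1).$$
The identity $(H^{-1}-XA_1^{-1}X^*)^{-1}=H+HXA^{-1}X^*H$ gives
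\begin{equation}\label{green}
\lambda:=z\bar z(\Gamma-z)^{-1}J=H^{-1}+X'A^{-1}X'^*.
\end{equation}
So $\lambda-zJ$ has entries in $\Delta^{-1}\Lambda$ and lifts the pairing $\Bl(xX',yX')$.

Let $E\subset F^{2g}$ be the generalized kernel of $\Gamma$. As a function of $z$, $\Delta$ has poles of order $b$ at $0$ and $1$. So each of these eigenvalues has multiplicity $g-b$. The $J$-orthogonal complement $E^\perp$ is the sum of the generalized eigenspaces other than that of $1$. Both $J$ and $\lambda$ descend to $U=E^\perp/E$, which has dimension $2b$. The characteristic polynomial of $\Gamma$ on $U$ is $(-z\bar z)^b\Delta/\Delta(s,1)$.

Let $N_0$ be the image of $R^{2g}\cap E^\perp$ in $U$, and let $N$ be its reflexive hull. At each height one prime of $R$, the isotropic submodule $R^{2g}\cap E$ is a summand, so $N_0$ is self-dual there. Hence $N$ is free, $N/N_0$ is finite, and $J$ is nonsingular on $N$. By Lemma \ref{hyp}, $N$ with the pairing $zJ$ is $T_t^b$. The form $\lambda-zJ$ takes values in $\Delta^{-1}\Lambda$ on $N$, since this can be checked at the height one primes of $R$. Also
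\begin{equation}\label{detN}
\det(\lambda|_N)\doteq\frac{\Delta(s,1)}{(1-t)^{2b}\Delta}.
\end{equation}

Choose a section $\sigma:N_\Q\to(R^{2g}\cap E^\perp)_\Q$, and let $I\subset M_\Q$ be the $\Lambda$-module generated by $\sigma(N)X'$. By the last paragraph, $I\subset I^\#$. Put $M'=M[I]$. Then $x\mapsto(\sigma(x)X',x)$ makes $(N\otimes_R\Lambda,\lambda)$ a system on $M'\oplus T_t^b$. It has the required defect by \eqref{detN}.

It remains to see that $M'$ is a modification. For $x\in E$ and any $y$, expanding \eqref{green} gives the finite sum
$$\lambda(x,y)=-\bar z\sum_{k\geq0}z^{-k}J(x\Gamma^k,y).$$
Thus $(\lambda-zJ)(x,y)\in F[t^{\pm1}]$, and $xX'=0$ in $M\otimes_RF$ by nonsingularity. So the map $N\to M\otimes_RF$ does not depend on the section. Let $\p$ be a height one prime of $B$ which is not a fibre. If it contains no prime number, then $M_\p=(M_\Q)_\p$. Otherwise it lies over a prime $(p)$ of $R$, and $(M_\Q)_\p$ is a localization of $M\otimes_RF$. Using a section defined over $R_{(p)}$, we see that $I_\p\subset M_\p$.
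\end{proof}

\section{Proof of Lemma \ref{move}}

We join $M$ to $M'$ by elementary steps. Each step is carried out by shrinking $Q$ along a divisor $h=0$ and enlarging it along $\bar h=0$. This needs one quadratic equation to be solved where the two divisors meet. The rest is general position.

We may assume that there is a fibre. Its maximal ideal $\m$ contains $\Delta(s,1)$, so $a\geq1$ and $1-s\notin\m$. Write $\m=(p,f)$ with $p$ a prime number, and put $k=R/\m$ and $O=\Lambda/\m=k[t^{\pm1}]$. There are three cases:
\begin{itemize}
\item $\m$ is {\em split} if $\m\neq\bar\m$;
\item $\m$ is {\em inert} if $\m=\bar\m$ and the involution on $k$ is nontrivial;
\item $\m$ is {\em ramified} if $\m=(p,s+1)$, in which case $p$ is odd.
\end{itemize}
In the last two cases fix $\gamma\in R$ with $\gamma+\bar\gamma\equiv1$ modulo $\m$, and let $\mathbf k$ be the fixed field of the involution on $k(t)$.

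\subsection*{Step 1: Reduction to neighbours}

Call self-dual lattices $M,M_1$ {\em neighbours at $\m$} if $M_0=M\cap M_1$ satisfies $M_1/M_0\cong\Lambda/\m$ and $M/M_0\cong\Lambda/\bar\m$.

The associated primes of $M_\Q/M$ have height one in $B$. So if $M'\neq M$, some $\xi\in M'$ has a fibre as its annihilator modulo $M$. Then $M_1=M[\Lambda\xi]$ is a neighbour of $M$, because the two quotients are torsion-free of rank one over principal ideal domains. Moreover $M'\cap M_1$ strictly contains $M'\cap M$. So it suffices to pass from $M$ to a neighbour $M_1$.

Let $g_1,g_2$ generate $\bar\m$ locally at $\bar\m$. For $e\in\omega_\Q$ with $\bar\m e\subset\omega$, lift $g_ie$ to $r_i\in\Delta^{-1}\Lambda$ and put
$$\kappa(e)=g_2r_1-g_1r_2\in\Lambda/\bar\m.$$
Changing the generators multiplies $\kappa$ by a unit. The map $\kappa$ is an isomorphism from the submodule of $\omega_\Q/\omega$ killed by $\bar\m$. To check this, take the generators $p,\bar f$. If $\Delta=\bar fd-pd'$, then $\kappa(d/p\Delta)=1$. If $\kappa(e)=0$, the lifts can be chosen with $\bar fr_1=pr_2$; then $p$ divides $\Delta r_1$ and $e\in\omega$.

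Let $\xi$ generate $M_1/M_0$, let $\xi'$ generate $M/M_0$, and put $\tau=\kappa\Bl(\xi',\xi)$. This is defined up to a unit of $\Lambda/\bar\m$. We show that it suffices to treat the cases
\begin{equation}\label{tau}
\tau=1,\qquad\text{or}\qquad\tau=1-t\ \text{ with $\m$ inert.}
\end{equation}

Put $\Pi=M_0^\#/M_0$. The pairing $\Pi\times\Pi\to\omega_\Q/\omega$ is nonsingular, since $\Ext^1_B(M_0^\#,\omega)=0$ and $M_0^{\#\#}=M_0$. If $\m$ is split, then $M_0^\#=M+M_1$ and $\tau=1$.

Otherwise $\Pi$ is free of rank two over $O$. Taking $g_1=p$ and $\bar g_2=-g_2$ makes $\kappa\Bl$ skew-hermitian. It has the isotropic summand $M/M_0$, so it is the form $x_1\bar y_2-x_2\bar y_1$ in some basis. The isotropic summands of rank one correspond to the points of $\mathbb P^1(\mathbf k)$. Each gives a self-dual lattice, and any two of these are neighbours, with $\tau$ the pairing of their generators.

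If $\m$ is ramified, the Euclidean algorithm in $\mathbb F_p[t+t^{-1}]$ joins any two points by steps with $\tau=1$.

If $\m$ is inert, let $k_0$ be the fixed field of $k$. Then $\mathbf k=k_0(y)$, where $y$ is a suitable constant multiple of $z-\gamma$. Write a point as $(\alpha:\beta)$ with $\alpha,\beta\in k_0[y]$ coprime, the larger of their degrees as polynomials being $d$. If $d>0$, nonvanishing of the resultant lets us solve
$$\alpha\beta'-\beta\alpha'=(z\bar z)^{d-1}$$
with $\alpha',\beta'\in k_0[y]$ of degree less than $d$. The vectors $(1-t)^d(\alpha,\beta)$ and $(1-t)^{d-1}(\alpha',\beta')$ lie in $O^2$, and their pairing is $\doteq1-t$. So $\tau$ divides $1-t$ for this pair of points. Distinct points with $d=0$ have $\tau=1$. This proves the reduction, and we now regard $\tau$ as the element of $\Lambda$ given by \eqref{tau}.

\subsection*{Step 2: The divisor}

Fix $\nu>n$. We construct $h\in R$ with these properties:
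\begin{itemize}
\item $h(1)=1$ and $\bar h\equiv p$ modulo $\m^\nu$;
\item no maximal ideal contains both $h$ and $\bar h$, except for $\m$ when $\m=\bar\m$;
\item $h$ has no root in common with $\Delta(s,1)$.
\end{itemize}

If $\m$ is split, $\Z[w]\to R/\m^\nu$ is onto and $w^2-4\notin\m$. Choose $\varphi\in(w^2-4)\Z[w]$ and $g\in\Z[w]$ with $\varphi\equiv p-1$ and $g\equiv1-s$ modulo $\m^\nu$. Put $\bar h=1+\varphi(g+s)$.

If $\m$ is inert, take $f\in\Z[w]$. It is a unit in the finite ring $\Z[w]/(p^\nu,w^2-4)$. So there is $\varphi\in1+(w^2-4)\Z[w]$ with $\varphi\equiv f^j$ modulo $p^\nu$ for some $j\geq\nu$. Put $h=p+\varphi(s-p)$.

If $\m$ is ramified, take $f=s+1$, and choose $j\geq\nu$ with $p^j\equiv1$ modulo $4^\nu$. Put
$$\varphi=p^j+(1-p^j)\Big(\frac{w+2}4\Big)^\nu,\qquad h=p-\frac{p-1}2\,(1+s)\,\varphi.$$

The first property is immediate. For the second, $h-\bar h$ is $\pm(s-s^{-1})\varphi$, multiplied by $(p-1)/2$ in the ramified case, and one sets each factor equal to zero in $h$. Adding an integer multiple of $p^\nu(w^2-4)$ to $\varphi$ preserves both properties. All but finitely many multiples give the third, since $\pm1$ are not roots of $\Delta(s,1)$.

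\subsection*{Step 3: The new presentation}

Put $W=M\oplus T_s^c$ and $W_i=M_i\oplus T_s^c$. In the given presentation of $W\oplus T_t^b$, let $Z$ be the kernel, $Q$ the preimage of $W$, and $P$ the preimage of $T_t^b$. These are free of rank $n$, and $P=Q^\#$. Write $\rho:Q\to W$ for the projection and put $Q_0=\rho^{-1}W_0$. Let $Y=Z$ if $\tau=1$, and $Y=(1-t)P$ if $\tau=1-t$. In both cases $Y\subset Z$ and $\lambda(Y,Q)\subset\tau\Lambda$.

Put $S=\Lambda/h$. The ideal $\fa=\bar\m S$ is invertible, since $h$ and $\bar f$ generate $\bar\m$ locally. For $u\in Q$ with $\rho u=\bar h\xi$, define
$$\psi:Q_0\to S,\qquad\psi(x)=\lambda(x,u)-h\cdot(\text{any lift of }\Bl(\rho x,\xi)\text{ to }\K).$$
As $\bar\m Q\subset Q_0$, this extends uniquely to a map $\psi:Q\to\fa^{-1}$. Choose $u'\in Q$ with $\rho u'=f\xi$, and put $v=fu-\bar hu'\in Z$. Then
\begin{equation}\label{v}
\lambda(x,v)=\bar f\lambda(x,u)-h\lambda(x,u')\equiv\bar f\psi(x)\pmod h
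\end{equation}
for $x\in Q_0$, and hence for all $x\in Q$. Modulo $\bar\m$ the middle term is $\kappa\Bl(\rho x,\xi)$. So $\psi$ induces a map $Q/Q_0\to\fa^{-1}/S$ of free rank one $\Lambda/\bar\m$-modules which is $\tau$ times an isomorphism.

Let $\theta=\bar\theta\in\K$ lift $\Bl(\xi,\xi)$, and put $q(u)=\lambda(u,u)-h\bar h\theta\in\Lambda$. This is symmetric and reduces to $\psi(u)$ modulo $h$. In Steps 4--6 we find $u$ such that
\begin{equation}\label{goal}
\psi(Q_0)=\psi(Y)=\tau S,\qquad q(u)\in h\Lambda.
\end{equation}
Assume this for now.

The map $\psi/\tau:Q\to\fa^{-1}$ is then onto. Its kernel $Q'$ is therefore free, and the inclusion $Q'\subset Q$ has determinant $h$. We have $u\in Q'\subset Q_0$, and $\rho Q'=W_0$ because $\psi(Y)=\psi(Q_0)$. The functionals $\lambda(\cdot,y)/\bar\tau$ with $y\in Y$ show that $u$ is unimodular in $Q'/\bar hQ'$. Hence
$$Q_1=Q'+\Lambda\,u/\bar h$$
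is projective, and so free. Sending $u/\bar h$ to $\xi$ extends $\rho|_{Q'}$ to a surjection $\rho_1:Q_1\to W_1$.

The form $\lambda$ on $Q_1$ lifts the form on $W_1$. For the pairing of $Q'$ with $u/\bar h$, this is the definition of $Q'$. For $u/\bar h$ with itself, note that $q(u)$ is divisible by the coprime elements $h$ and $\bar h$. Also $\lambda$ has the same determinant on $Q_1$ as on $Q$.

Let $Z_1=\ker\rho_1$, a free module. The linking form $Z_1^\#/Z_1$ has a presentation of rank $n$. It contains the nonsingular form $W_1=Q_1/Z_1$, so it is the orthogonal sum of $W_1$ and $T=Q_1^\#/Z_1$. The module $T$ has a square presentation matrix and the same order $(1-t)^{2b}$ as $P/Z$. It agrees with $P/Z$ at its only associated prime $(1-t)$, so it is killed by $1-t$. Having depth two, it is a free $R$-module of rank $2b$. Its pairing is $z$ times a nonsingular skew-hermitian form, so $T\cong T_t^b$ by Lemma \ref{hyp}. Thus $M_1\oplus T_s^c\oplus T_t^b$ has a presentation of rank $n$, as required.

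\subsection*{Step 4: Preparation}

We first arrange that
\begin{equation}\label{prep}
\psi(Q_0)\subset\tau S,\qquad q(u)\in\tau\Lambda.
\end{equation}
There is nothing to do unless $\tau=1-t$. By the remark after \eqref{v}, $\psi$ modulo $\tau$ takes values in $S/\tau S\subset\fa^{-1}/\tau\fa^{-1}$. So it equals $\lambda(\cdot,y)$ for some $y\in P$. It vanishes on $(1-t)P$, and the form on $P/Z$ is nonsingular, so $y\in Z+\bar hP$. We may therefore take $y\in Z$. Replacing $u$ by $u-y$ gives $\psi(Q_0)\subset S\cap\tau\fa^{-1}=\tau S$. Now $q(u)|_{t=1}$ is symmetric and divisible by $h$, so changing $\theta$ by a symmetric element of $R$ makes it zero. From here on we change $u$ only by elements of $Y$, which preserves \eqref{prep}.

We also need rank estimates. The determinant of $\lambda$ on $Z$ is
\begin{equation}\label{D}
D=\pm(w-2)^c(t-2+t^{-1})^b\Delta .
\end{equation}
If $n=2a+2b$, the sign is $+$. Indeed a basis as in \eqref{gram} then exists, and $(1-s)^{2a}(1-t)^{2b}\det G$ takes the value $\det J=1$ at $(1,1)$.

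Let $\m'=(p',f')$ be a maximal ideal of $R$ not containing $1-s$, and let $e$ be the multiplicity of $f'$ in $\Delta(s,1)$ modulo $p'$. Then $e\leq2a$, and by symmetry $e\leq a$ if $\m'\neq\bar\m'$. The order of vanishing of $D$ modulo $p'$ is
\begin{equation}\label{ord}
\leq e\ \text{ at }\m'\Lambda,\qquad\leq e+2b\ \text{ at each maximal ideal containing }\m'.
\end{equation}
At the point $t=1$ this follows by restricting $\Delta$ to $t=1$. Elsewhere write $\Delta\equiv f'^j\Delta'$ modulo $p'$ with $j$ maximal. Then $j\leq e$, and $\Delta'$ modulo $\m'$ is nonzero of degree at most $2b$ in $t$. We use \eqref{ord} together with the fact that the corank of a square matrix is at most the order of vanishing of its determinant.

\subsection*{Step 5: The quadratic equation}

In this step $\m=\bar\m$. We arrange that
\begin{equation}\label{fibre}
q(u)/\tau\in(h,\bar h),\qquad\lambda(Y,u)/\tau+\m\Lambda=\Lambda .
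\end{equation}
It is enough to achieve the second condition with $q(u)/\tau\in\m\Lambda$. For then we can choose $y\in Y$ with $\lambda(y,u)/\tau\equiv1$ modulo $\m$, and the Newton step
\begin{equation}\label{newton}
u\mapsto u-\gamma\,\frac{q(u)}\tau\,y
\end{equation}
multiplies $q(u)/\tau$ by an element of $\m\Lambda$. Some power of $\m$ lies in $(h,\bar h)$, so finitely many steps suffice.

Define a form $\Phi$ on $O\varepsilon\oplus Y/\m Y$, where $\varepsilon$ is a new basis vector, by
$$\tau\,\Phi(\alpha\varepsilon+y,\alpha'\varepsilon+y')=\alpha\bar\alpha'q(u)+\alpha\lambda(u,y')+\bar\alpha'\lambda(y,u)+\lambda(y,y').$$
Here we divide by $\tau$ before reducing modulo $\m$. Call $x=\varepsilon+y$ a {\em solution} if $\Phi(x,x)=0$ and $\Phi(\cdot,x)$ is onto $O$. Given a solution, $\Phi(\cdot,x)$ is already onto on $Y/\m Y$, and $u+y$ is the vector we need.

\begin{claim}
The generic rank of $\Phi$ is at least four, and its rank at each maximal ideal $\n$ of $O$ is at least two. If $\m$ is ramified and the rank at $t=\pm1$ is two, then the nondegenerate part of $\Phi$ there is a hyperbolic plane.
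\end{claim}

\begin{proof}
If $\tau\in\n$, then $\m$ is inert, and $\Phi$ on $Y$ reduces up to sign to the form $J$ on $P/Z$, which has rank $2b\geq2$.

Otherwise localize $\Lambda$ at $\n$ and $\bar\n$. Then $Y=Z$, and $v$ is unimodular in $Z$ by the remark after \eqref{v}. Extend it to a basis $v,y_2,\dots,y_n$. Modulo $(h,\bar h)$, equation \eqref{v} gives
$$\lambda(y_i,v)\equiv\bar f\lambda(y_i,u),\qquad\lambda(v,v)\equiv f\bar fq(u).$$
Let $\Phi'$ be the hermitian matrix with entries $q(u)$, $\lambda(u,y_j)$, $\lambda(y_i,u)$ and $\lambda(y_i,y_j)$. It lifts the matrix of $\tau\Phi$ on $\varepsilon,y_2,\dots,y_n$. Since $(h,\bar h)\subset(p)+\m^\nu$, there is a unit $\eta$ with
\begin{equation}\label{DPhi}
D\equiv\eta\bar\eta\,f\bar f\det\Phi'\pmod{(p)+\m^\nu}.
\end{equation}
By \eqref{ord}, the corank of $\Phi'$ is at most $2a+2b-2$ at $\n$, and at most $2a-2$ at $\m\Lambda$. This gives both rank bounds.

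Now let $\m$ be ramified and let the rank at $t=\pm1$ be two. Then $n=2a+2b$, $e=2a$, and $D$ modulo $p$ vanishes to order exactly $n$. Work modulo $p$, in the antisymmetric local coordinates $x_1=s-s^{-1}$ and $x_2=t-t^{-1}$. Split $\Phi'$ orthogonally into an invertible block $\Phi_2$ of size two and a block which vanishes at $\n$. The linear part of the second block is skew-symmetric, so its determinant is the square of a Pfaffian. The leading term of $f\bar f$ is $-x_1^2/4$. By \eqref{DPhi}, the leading form of $D$ is $-\det\Phi_2(\n)$ times the square of a form in $x_1,x_2$.

On the other hand $\Delta(s,1)=((w+2)/4)^a$, and $(w-2)(w+2)=x_1^2$. At $t=1$, \eqref{D} shows that the term of the leading form with the least power of $x_2$ is
$$(x_1^2/4)^a(x_2^2/4)^b.$$
At $t=-1$, equality in \eqref{ord} forces $\Delta=((w+2)/4)^a\Delta'$ with $\Delta'(-1,t)=((t+2+t^{-1})/4)^b$. So the same expression is the term with the least power of $x_1$. In both cases $-\det\Phi_2(\n)$ is a square in $\mathbb F_p$, and $\Phi_2(\n)$ is hyperbolic.
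\end{proof}

The Claim gives solutions modulo $\n\cap\bar\n$ for each $\n$. If $\n=\bar\n$, then $\Phi$ is a scalar multiple of a hermitian form of rank at least two over a finite field with nontrivial involution, or it is a quadratic form in odd characteristic with isotropic nondegenerate part. In either case the isotropic vectors outside the radical span the space, so one of them has $\varepsilon$-coordinate $1$. If $\n\neq\bar\n$, then $\Phi$ is a bilinear pairing of rank at least two, and we need a pair $x',x''$ with $\varepsilon$-coordinates $1$. Choose $x'$ so that $\Phi(x',\cdot)$ is not a multiple of the $\varepsilon$-coordinate. Then choose $x''$ in its kernel and outside the radical.

Let $\infty$ be the place of $\mathbf k$ below $t=0$ and $t=\infty$. By \eqref{newton}, the set $\Omega_\p$ of solutions over the completion of $O$ is nonempty at every place $\p\neq\infty$ of $\mathbf k$. It is open in $\mathcal X(\mathbf k_\p)$, where $\mathcal X$ is the $\mathbf k$-variety of isotropic vectors $\varepsilon+y$ outside the radical of the hermitian form $\tau\Phi$. We need a point of $\mathcal X(\mathbf k)$ which lies in every $\Omega_\p$. Write $Y\otimes k(t)=Y_0\oplus Y_1$, where $Y_0$ is the radical of $\Phi$ on this space.

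Suppose that $\Phi(y_0,\varepsilon)\neq0$ for some $y_0\in Y_0$. The equation then prescribes the trace of one coordinate in terms of the others. So $\mathcal X$ is an affine space, and $\Omega_\p$ contains its integral points for almost all $\p$. The Chinese remainder theorem gives the required point.

Otherwise some $\varepsilon'\in\varepsilon+Y_1$ is orthogonal to $Y_0\oplus Y_1$. Then $\dim Y_1\geq3$ and
$$\mathcal X=\varepsilon'+Y_0+\{y\in Y_1\setminus0:\Phi(y,y)=-\Phi(\varepsilon',\varepsilon')\}.$$
A nondegenerate hermitian form of rank at least three over a global function field is isotropic \cite[Chapter 10]{Sc}. So $\mathcal X$ has a rational point $x_0$. The group $\mathcal G=Y_0\times SU(Y_1)$ is transitive on each $\mathcal X(\mathbf k_\p)$, by Witt's theorem or, at split places, by linear algebra. For almost all $\p$, the set $\Omega_\p$ contains $x_0$ and is preserved by the integral points of $\mathcal G$.

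The strong approximation theorem \cite{P} says that a simply connected, absolutely almost simple group over $\mathbf k$ which is noncompact at $\infty$ has its rational points dense in its adelic points away from $\infty$. It applies to $SU(Y_1)$, which is a special linear group at the split place $\infty$. The additive group $Y_0$ has the same density property. So some element of $\mathcal G(\mathbf k)$ moves $x_0$ into every $\Omega_\p$. This establishes \eqref{fibre}.

\subsection*{Step 6: General position}

In all three cases we now have $q(u)/\tau\in(h,\bar h)$. Moreover the element $\phi_u=\lambda(\cdot,u)/\tau$ of $\Hom(Y,S)$ is nonzero at every prime of $S$ containing $\bar h$. (In the split case both statements are vacuous.) Replacing $u$ by $u+hy$ with $y\in Y$ preserves these statements, and adds $\bar h\phi_y$ to $\phi_u$. We use this freedom to make $\phi_u$ nonzero at every prime.

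Let $\mathcal U$ be the open set of primes of $S$ not containing $\bar h$. We check that at each $\p\in\mathcal U$ the form $\lambda/\tau$ on $Y$ has rank greater than $\dim S/\p$.
\begin{itemize}
\item If $\tau\in\p$, the rank is $2b\geq2$ and the dimension is at most one. In the remaining cases $Y=Z$ at $\p$.
\item Suppose that $\p$ lies over a maximal ideal $\m'$ of $R$. Then $\m'\neq\bar\m'$. By \eqref{ord} the rank is at least $a\geq1$ in dimension zero, and at least $a+2b\geq3$ in dimension one.
\item Otherwise $\p$ lies over a root $\zeta$ of $h$. Since $\zeta\ne1$ and $\Delta(\zeta,1)\neq0$, the polynomial $D(\zeta,t)$ is nonzero and its roots have multiplicity at most $2b$. The rank is at least $2a\geq2$ in dimension one, and is $n\geq4$ in dimension two.
\end{itemize}

We now use the argument of Eisenbud and Evans \cite{EE}. Let $\phi_0=\phi_u$, and let $\phi_1,\dots,\phi_r$ generate the module of all $\bar h\phi_y$. These elements have the property that
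\begin{equation}\label{span}
\text{$\phi_0,\dots,\phi_r$ have rank at least $\min(r,\dim S/\p)+1$ at each $\p\in\mathcal U$.}
\end{equation}
Suppose $r>0$. Only finitely many $\p\in\mathcal U$ have rank equal to $\dim S/\p+1\leq r$, because each is a generic point of a closed set on which the rank is at most a given number. At such a prime, either $\phi_r$ is already in the span of the others, or this becomes true after adding any nonzero multiple of $\phi_r$ to a suitable $\phi_i$ with $i<r$. Treat these primes in turn, larger ones first, using multipliers which lie in all the primes already treated but not in the current one. Then omit $\phi_r$. This gives \eqref{span} for $r-1$. On reaching $r=0$ we have an element $\phi_u+\bar h\phi_y$ which is nonzero at every prime of $S$.

Thus we may assume $\psi(Y)=\tau S$. Finally write $q(u)\equiv\tau\bar hd$ modulo $h$, and choose $y\in Y$ with $\psi(y)=-\tau d$. Replacing $u$ by $u+\bar hy$ leaves $\psi$ unchanged and makes $q(u)$ divisible by $h$. This gives \eqref{goal} and proves Lemma \ref{move}. \qed

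\bigskip

\noindent{\bf Dialogue} Two readers compare notes.
\medskip

\noindent{\em Knot theorist}: For knots the algebra is a short reduction of a Seifert matrix. Why does it take so long here?
\medskip

\noindent{\em Algebraist}: Over $\Z$ a primitive vector is part of a basis. Over $\Z[s^{\pm1}]$ this can fail at finitely many maximal ideals, and the reduction may then change the Blanchfield form along the fibres. If $K_1$ has Alexander polynomial one there are no fibres, and you can skip Section 3.
\medskip

\noindent{\em Knot theorist}: And what does the linking number do?
\medskip

\noindent{\em Algebraist}: It gives $\Delta_L(1,1)=1$, and it makes the skew-hermitian forms along $s=1$ and $t=1$ nonsingular, so that Lemma \ref{hyp} identifies them with the intersection forms of surfaces. The Question would need a replacement for that lemma, among other things.

\end{document}
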